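\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Phaseless inverse moving source problems]{Phaseless inverse moving source problems: the radiation spectrum determines the orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the motion of a point charge can be recovered from the intensity of its radiation in a small open set of directions, without phases, polarizations or reference sources. Both scattering and periodic motions are treated, and uniqueness is understood up to translation and point reflection of space-time. We prove that (1) two real-analytic orbits with the same spectrum coincide; (2) a generic smooth periodic orbit is determined, among all smooth orbits of the same period, by the angular distribution of the radiated energy alone; (3) the first statement fails for $C^\infty$ orbits, even arbitrarily near uniform circular motion. The main step turns each frequency moment of the spectrum into an elliptic inverse source problem in velocity space.
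\end{abstract}

\maketitle

\section{Introduction}

Let a unit point charge travel through vacuum along $x=a(t)$ with velocity $v=\dot a$, the speed of light being one. Its electric field is the Li\'enard--Wiechert solution of the Maxwell equation
\[
\partial_t^2E+\nabla\times(\nabla\times E)=-\partial_t\big(v(t)\,\delta(x-a(t))\big),\quad x\in\R^3,\ t\in\R .
\]
The far field in a direction $n\in\mathbb S^2$ is (see \cite[Chapter 14]{Jackson})
\begin{equation}\label{far}
E^\infty_a(s,n):=\lim_{r\to\infty}4\pi rE(rn,r+s)=\frac{n\times((n-v)\times\dot v)}{(1-n\cdot v)^3}(t),\quad s=t-n\cdot a(t).
\end{equation}
By an \emph{orbit} we mean a function $a\in C^\infty(\R;\R^3)$ whose velocity is nonconstant, satisfies $\sup|v|<1$, and is of one of two types:
\begin{enumerate}
\item[(S)] Scattering: $|v^{(j)}(t)|\le C_j(1+|t|)^{-1-\epsilon}$ for some $\epsilon>0$ and all $j\ge1$;
\item[(P)] Periodic: $v(t+P)=v(t)$ for a given $P>0$, which need not be minimal.
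\end{enumerate}
Type (S) includes Coulomb scattering, and type (P) includes synchrotron and undulator motion. Orbits that are compared are always of the same type, with the same $P$. The curve $t\mapsto v(t)$ is called the \emph{hodograph}.

We put $\T=\R$ for type (S) and $\T=\R/P\Z$ for type (P). For type (P) the far field has the period $P_n=P-n\cdot(a(P)-a(0))$, and integrals in $s$ are taken over one such period. Let $\hat E_a(\omega,n)=\int e^{{\rm i}\omega s}E_a^\infty(s,n)\dd s$. Up to a constant factor, the energy radiated per unit solid angle is distributed over the frequencies by the measure
\[
I_a({\rm d}\omega,n)=\frac{|\hat E_a(\omega,n)|^2}{2\pi}\dd\omega
\qquad\text{or}\qquad
I_a({\rm d}\omega,n)=\frac{|\hat E_a(\omega,n)|^2}{P_n}\sum_{l\in\Z}\delta_{2\pi l/P_n}({\rm d}\omega),
\]
according to the type. We call $I_a$ the \emph{spectrum}. Its frequency moments are
\[
M^a_m(n)=\int\omega^{2m}I_a({\rm d}\omega,n)=\int|\partial_s^mE^\infty_a(s,n)|^2\dd s,\quad m=0,1,2,\dots
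\]
In particular, $M_0^a$ is the angular distribution of the radiated energy.

Translating the world line in space-time, or replacing $a(t)$ by $-a(-t)$, does not change the spectrum. We therefore call two orbits $a$ and $b$ \emph{congruent} if $\dot b(t)=\dot a(\pm t+t_0)$ for some sign and some $t_0$. Fix a nonempty open set $\Gamma\subset\mathbb S^2$. We pose two inverse problems:
\begin{enumerate}
\item[(i)] IP1. Describe the information on the orbit that is contained in $M^a_0(n)$, $n\in\Gamma$.
\item[(ii)] IP2. Decide whether $I_a(\cdot,n)$, $n\in\Gamma$, determines the orbit up to congruence.
\end{enumerate}

Finding a trajectory from its radiation is a classical inverse problem of electrodynamics; see \cite{BS,EM}. The known uniqueness theorems use the field itself, and hence its phase. Epp and Mitrofanova \cite{EM} invert the Li\'enard--Wiechert formulas. Hu, Kian, Li and Zhao \cite{HKLZ} recover the orbit of a source with known profile from the tangential electric field on part of a sphere. For acoustic point sources, uniqueness and stability with finitely many receivers are proved in \cite{AET} and, in inhomogeneous media, in \cite{QXZ}.

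Optical and X-ray detectors, however, record only intensities. For sources at rest, the phase can be restored by adding known reference sources \cite{JL,JLZ,ZGLL}. For moving charges, trajectories that match a prescribed spectrum have recently been studied in \cite{GIA,TGPR}. In the dipole approximation used in \cite[Appendix B]{GIA} there is no uniqueness, because the data involve only the modulus of the Fourier transform of $n\times\dot v$ and the phase can be changed freely. We know of no earlier uniqueness theorem for the exact problems IP1 and IP2.

We show that the exact dependence of the retarded time $s$ on the orbit removes this freedom. Theorem \ref{analytic} answers IP2 affirmatively for real-analytic orbits, with no further hypothesis. Theorem \ref{counter} shows that the answer is negative for smooth orbits. By Theorem \ref{smooth}, uniqueness among all smooth orbits still holds under an explicit condition on one of them, and for a generic periodic orbit the single function $M_0^a$ suffices. Theorem \ref{energy} solves IP1 for curved hodographs: knowing $M^a_0$ is equivalent to knowing the image of the measure $|\dot v|^2\dd t$ under $v$. The method is to read $M^a_m$ as the exterior data of a source carried by the hodograph, for an elliptic equation in the ball of velocities. The strongest transverse singularity of this source yields the sum of $|\dot v|^{2m+1}$ over the times at which a given velocity occurs.

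Section \ref{sec:2} derives the representation of the moments. We treat IP1 in Section \ref{sec:3} and IP2 in Section \ref{sec:4}. The examples of non-uniqueness are in Section \ref{sec:5}.

\section{The direct problem}\label{sec:2}

Since $\sup|v|<1$, the map $t\mapsto s=t-n\cdot a(t)$ is a diffeomorphism of $\R$. Regarding $a$ as a function of $s$, we can write \eqref{far} as
\begin{equation}\label{far2}
E_a^\infty=n\times(n\times\partial_s^2a).
\end{equation}
It also follows from \eqref{far} that
\begin{equation}\label{M0}
M_0^a(n)=\int_\T F_n(v,\R\dot v)\,|\dot v|^2\dd t,\qquad
F_n(y,\R\tau):=\frac{|n\times((n-y)\times\tau)|^2}{(1-n\cdot y)^5\,|\tau|^2}.
\end{equation}
The vector in the numerator equals $(n\cdot\tau)(n-y)-(1-n\cdot y)\tau$. Hence $F_n(y,\R\tau)$ vanishes only at the two points $n$ where the line $y+\R\tau$ meets $\mathbb S^2$.

Let $B_r=\{y\in\R^3:|y|<r\}$, and set
\[
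V(t,h)=\int_{-1/2}^{1/2}v(t+\tau h)\dd\tau,\qquad c(t,h)=1-v(t+h/2)\cdot v(t-h/2).
\]
For $m\ge0$ and $\phi\in C^\infty(B_1)$ define
\begin{equation}\label{S}
S^a_m(\phi)=(-1)^m\int_\T\partial_h^{2m+2}\big[c(t,h)\,\phi(V(t,h))\big]_{h=0}\dd t .
\end{equation}
Because
\begin{equation}\label{V}
V(t,h)=v(t)+\frac{h^2}{24}\ddot v(t)+O(h^4),
\end{equation}
the integrand in \eqref{S} is a linear combination of the derivatives of $\phi$ at $v(t)$ of order at most $m+1$. The coefficients are polynomials in $v,\dot v,\dots$ in which every monomial contains a derivative of $v$, so they are integrable. Thus $S_m^a$ is a distribution supported in $\overline{v(\R)}$.

\begin{lemm}\label{rep}
Let $\lambda=2m+3$ and $\phi_n(y)=(1-n\cdot y)^{-\lambda}$. Then $M^a_m(n)=S^a_m(\phi_n)$ for all $n\in\mathbb S^2$.
\end{lemm}

\begin{proof}
Put $N=2m+2$, and let $\langle\cdot,\cdot\rangle$ be the Minkowski product of signature $(+,-,-,-)$. Let
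\[
U(s)=\partial_s(t,a)=\frac{(1,v)}{1-n\cdot v},\qquad g(s,\theta)=\langle U(s+\theta/2),U(s-\theta/2)\rangle .
\]
We have $\partial_s^jt=n\cdot\partial_s^ja$ for $j\ge2$. Hence \eqref{far2} gives
$\langle U^{(m+1)},U^{(m+1)}\rangle=-|\partial_s^mE_a^\infty|^2$. By the Leibniz rule and integration by parts,
\begin{equation}\label{g}
\int\partial_\theta^Ng(s,0)\dd s=2^{-N}\sum_{j=0}^N\binom Nj(-1)^j\int\langle U^{(N-j)},U^{(j)}\rangle\dd s=(-1)^mM^a_m(n).
\end{equation}

Next, change variables from $(t,h)$ to $(\bar s,\theta)$ by $\bar s\pm\theta/2=s(t\pm h/2)$. Since $U\dd s=(1,v)\dd t$, we get
\[
g(\bar s,\theta)\dd\bar s\dd\theta=c(t,h)\dd t\dd h,\qquad\theta=h\,q(t,h),\quad q:=1-n\cdot V .
\]
The derivative $\partial_h\theta$ lies between two positive constants, so we can also write $h=h(t,\theta)$. Let $\chi\in C_c^\infty(\R)$ for type (S), and let $\chi=1$ for type (P). Integrating against $\chi(\bar s)$ times an arbitrary test function of $\theta$, we find
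\[
\int\chi(s)g(s,\theta)\dd s=\int_\T\big(\chi(\bar s)c\big)(t,h(t,\theta))\,\partial_\theta h(t,\theta)\dd t .
\]
The Lagrange inversion formula states that, if $\theta=hq(h)$ and $q(0)\neq0$, then
\[
\partial_\theta^N\big[f(h(\theta))h'(\theta)\big]_{\theta=0}=\partial_h^N\big[f(h)q(h)^{-N-1}\big]_{h=0}.
\]
This is an identity of formal power series, so it holds for smooth $f$ and $q$. Since $q^{-N-1}=\phi_n(V)$, it yields
\[
\int\chi(s)\,\partial_\theta^Ng(s,0)\dd s=\int_\T\partial_h^N\big[\chi(\bar s)\,c\,\phi_n(V)\big]_{h=0}\dd t .
\]
Together with \eqref{g}, this proves the lemma for type (P).

For type (S), take $\chi(s)=\chi_0(s/R)$ with $\chi_0(0)=1$, and let $R\to\infty$. The derivative $\partial_h^j\bar s(t,0)$ is zero for odd $j$ and is a multiple of $n\cdot v^{(j-1)}(t)$ for even $j\ge2$. The terms in which $\chi$ is differentiated therefore contribute $O(1/R)$. Dominated convergence applies to the other terms.
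\end{proof}

The kernels $\phi_n$ solve a common differential equation. Indeed, $(y\cdot\nabla+\lambda)\phi_n=\lambda(1-n\cdot y)^{-\lambda-1}$ and $|n|=1$. It follows that $L\phi_n=0$, where
\begin{align*}
L&=\Delta-(y\cdot\nabla+\lambda+1)(y\cdot\nabla+\lambda)\\
&=\sum_{i,j}(\delta_{ij}-y_iy_j)\partial_i\partial_j-(2\lambda+2)\,y\cdot\nabla-\lambda(\lambda+1).
\end{align*}
The operator $L$ is elliptic in $B_1$. This is the standard fact that powers of the Poisson kernel are eigenfunctions of the hyperbolic Laplacian \cite{Helgason}, written in the Klein model. The kernel with $\lambda=3$ also appears in the description of energy flux in \cite{HM}.

\section{Determination of the hodograph}\label{sec:3}

We begin with a lemma of Runge type. We write $\mathcal H^1$ for one-dimensional Hausdorff measure.

\begin{lemm}\label{runge}
Let $K\subset B_1$ be compact with $\mathcal H^1(K)<\infty$. Let $S$ be a distribution supported in $K$ such that $S(\phi_n)=0$ for all $n\in\Gamma$. Then there is a distribution $W$ supported in $K$ such that $S(\phi)=W(L\phi)$ for all $\phi\in C^\infty(B_1)$.
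\end{lemm}

\begin{proof}
The function $n\mapsto S(\phi_n)$ is real-analytic, so it vanishes on $\mathbb S^2$. Choose $r<R<1$ with $K\subset B_r$. Let $Y$ be a spherical harmonic of degree $l$ and let $\xi\in\mathbb S^2$. By the formulas of Funk--Hecke and Rodrigues,
\[
\int_{\mathbb S^2}Y(n)\phi_n(r\xi)\dd n=\frac{2\pi\,Y(\xi)}{2^l\,l!}\int_{-1}^1(1-x^2)^l\,\partial_x^l(1-rx)^{-\lambda}\dd x ,
\]
and the last integral is positive. Hence superpositions of the $\phi_n$ are dense in $C(\partial B_r)$. The coefficient of order zero in $L$ is negative, so the maximum principle holds. Combined with interior estimates, it shows that every $\phi\in C^\infty(\overline{B_r})$ with $L\phi=0$ is a limit of such superpositions in $C^\infty(B_r)$. Therefore $S(\phi)=0$ for all these $\phi$.

For $f\in C_c^\infty(B_R)$, let $Gf$ be the solution of $L(Gf)=f$ in $B_R$ with zero boundary values, and put $W(f)=S(Gf)$. Then $W$ is a distribution in $B_R$, and $W(L\phi)=S(\phi)$ for $\phi\in C_c^\infty(B_R)$. By the first paragraph, $W$ vanishes for $r<|y|<R$. In $B_R\setminus K$ it solves a homogeneous elliptic equation with analytic coefficients, so it is real-analytic there \cite[Theorem 8.6.1]{Hormander}. Finally, $B_R\setminus K$ is connected. Indeed, the cones over $K$ with vertices at two given points have volume zero, so the points can be joined by two segments that miss $K$. Thus $W=0$ outside $K$.
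\end{proof}

From now on $a$ and $b$ are two orbits, $v=\dot a$, $w=\dot b$, and $K=\overline{v(\R)\cup w(\R)}$. Note that $\mathcal H^1(K)<\infty$. Let $Z$ consist of the values $v(t)$ with $\dot v(t)=0$, the values $w(t)$ with $\dot w(t)=0$ and, for type (S), the limits $v(\pm\infty)$ and $w(\pm\infty)$. The set $Z$ is compact. By the area formula,
\begin{equation}\label{null}
\mathcal H^1(Z)=0,\qquad\int_{v^{-1}(Z)}|\dot v|\dd t=\int_{w^{-1}(Z)}|\dot w|\dd t=0 .
\end{equation}

A point $y_0\in K\setminus Z$ has finitely many preimages in $\T$ under $v$ and $w$. Choose a vector $e$ that is orthogonal to none of the corresponding accelerations, and put $\sigma=e\cdot(y-y_0)$. Let $O=\{|y-y_0|<\delta',\ |\sigma|<\delta\}$ with $\delta\ll\delta'\ll1$. Then $v^{-1}(O)$ and $w^{-1}(O)$ consist of finitely many intervals of $\T$, and $\sigma\in(-\delta,\delta)$ is a smooth parameter on each of them. We call these intervals \emph{branches}. On the $i$-th branch, we denote the velocity by $\gamma_i(\sigma)$, the curvature of $\gamma_i$ by $\kappa_i(\sigma)$, and the modulus of the acceleration by $\alpha_i(\sigma)>0$. Thus
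\begin{equation}\label{dt}
|{\rm d}t/{\rm d}\sigma|=|\gamma_i'|/\alpha_i .
\end{equation}

We call $y\in K\setminus Z$ \emph{ordinary} if all arcs $\gamma_i$ through $y$ coincide near $y$. Near such a point $K$ is a single smooth arc. If $\sigma$ avoids the boundaries of the finitely many closed sets $\{\gamma_i=\gamma_j\}$, then every $\gamma_i(\sigma)$ is ordinary. These $\sigma$ form a dense open subset of $(-\delta,\delta)$.

\begin{lemm}\label{power}
Suppose that $M^a_m=M^b_m$ on $\Gamma$ for some $m\ge0$. If $y$ is an ordinary point at which $K$ has nonzero curvature, then
\begin{equation}\label{sums}
\sum_{t\in\T:\ v(t)=y}|\dot v(t)|^{2m+1}=\sum_{t\in\T:\ w(t)=y}|\dot w(t)|^{2m+1}.
\end{equation}
\end{lemm}

\begin{proof}
By Lemma \ref{rep}, we can apply Lemma \ref{runge} to $S=S^a_m-S^b_m$. Let $W$ be the resulting distribution. Choose coordinates $(\sigma,\eta)\in\R\times\R^2$ in a small neighborhood of $y$ such that $K=\{\eta=0\}$ there. All test functions below are supported in this neighborhood. A \emph{form of degree $k$} will mean a homogeneous polynomial of degree $k$ in $\eta$ whose coefficients are test functions of $\sigma$, multiplied by a cutoff that equals one near $\eta=0$. Let $Q_\sigma$ be the principal symbol of $L$ at $(\sigma,0)$, restricted to the covectors that annihilate the tangent of $K$. We take its sign so that it is a positive definite quadratic form on $\R^2$. For a form $f$ of degree $k\ge1$,
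\begin{equation}\label{Lf}
Lf=Q_\sigma(\partial_\eta)f+O(|\eta|^{k-1}).
\end{equation}

We claim that, for every $k\ge m$, $W$ annihilates the test functions that are $O(|\eta|^k)$. This holds for large $k$, because $W$ has finite order and is supported in $K$ \cite[Theorem 2.3.3]{Hormander}. Suppose that it holds for $k+1$, where $k\geq m$. By Taylor's formula, it is enough to show that $W(g)=0$ for every form $g$ of degree $k$. The operator $Q_\sigma(\partial_\eta)$ maps the homogeneous polynomials of degree $k+2$ onto those of degree $k$, and so it has a right inverse that is smooth in $\sigma$. Hence there is a form $f$ of degree $k+2$ with $Lf=g+O(|\eta|^{k+1})$. Then $W(g)=W(Lf)=S(f)$. This is zero, since all derivatives of $f$ of order at most $m+1$ vanish on $K$. The claim follows by descending induction.

Let $z(\sigma)$ be the root of $Q_\sigma(1,z)=0$ with positive imaginary part, and put $\zeta=(1,z)$. Consider the form $f=\chi(\sigma)(\zeta(\sigma)\cdot\eta)^{m+1}$, where $\chi$ is an arbitrary test function. By \eqref{Lf} we have $Lf=O(|\eta|^m)$. Thus $S(f)=W(Lf)=0$.

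We now compute $S(f)$ from \eqref{S}. Let $\gamma(\sigma)$ parametrize $K$, and let $\mathbf k(\sigma)$ be its curvature vector. On each branch, $\ddot v$ is the sum of $|\dot v|^2\mathbf k$ and a tangent vector. So \eqref{V} gives
\[
\eta(V(t,h))=\frac{h^2}{24}|\dot v|^2\,{\rm d}\eta(\mathbf k)+O(h^4),
\]
and the same holds for $b$. Using \eqref{dt}, we obtain, with a constant $C_m\ne0$,
\[
0=S(f)=C_m\int\chi\,(1-|\gamma|^2)\,|\gamma'|\,\big(\zeta\cdot{\rm d}\eta(\mathbf k)\big)^{m+1}\Big(\sum_{i\text{ of }a}\alpha_i^{2m+1}-\sum_{i\text{ of }b}\alpha_i^{2m+1}\Big)\dd\sigma ,
\]
where the sums run over the branches through $y$. At $y$ the vector ${\rm d}\eta(\mathbf k)\in\R^2$ is nonzero. Since $z$ is not real, $\zeta\cdot{\rm d}\eta(\mathbf k)\ne0$. As $\chi$ is arbitrary, \eqref{sums} follows.
\end{proof}

We say that $a$ is \emph{curved} if $\dot v\times\ddot v\ne0$ at almost every time at which $\dot v\ne0$. Let $\Lambda_a$ be the finite measure on $B_1$ given by
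\[
\int f\dd\Lambda_a=\int_\T f(v(t))\,|\dot v(t)|^2\dd t .
\]
Its support is $\overline{v(\R)}$. The answer to IP1 is the following.

\begin{theo}\label{energy}
Let $a$ be a curved orbit and let $b$ be any orbit. Then $M_0^a=M_0^b$ on $\Gamma$ if and only if $\Lambda_a=\Lambda_b$. In that case $b$ is curved as well.
\end{theo}

\begin{proof}
Suppose that $M_0^a=M_0^b$ on $\Gamma$. Restrict the measure $|\dot v|^2\dd t$ to $\{t\in\T:\dot v\times\ddot v\ne0\}$, and let $\Pi_a$ be its image under
\[
t\mapsto\big(v,\ \R\dot v,\ |\dot v\times\ddot v|/|\dot v|^3\big)\in B_1\times\mathbb{RP}^2\times(0,\infty).
\]
Define $\Pi_b$ in the same way. Let $O$ be a neighborhood as above. For $f\in C_c(O\times\mathbb{RP}^2\times(0,\infty))$, extended by zero, \eqref{dt} gives
\[
\int f\dd\Pi_a=\int_{-\delta}^\delta\sum_{i\text{ of }a}f(\gamma_i,\R\gamma_i',\kappa_i)\,|\gamma_i'|\,\alpha_i\dd\sigma .
\]
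The integrand is continuous. By Lemma \ref{power} with $m=0$, it agrees with the integrand for $b$ whenever all points $\gamma_i(\sigma)$ are ordinary, and hence everywhere. By \eqref{null}, neither measure has mass over $Z$. So $\Pi_a=\Pi_b$.

Since $a$ is curved, \eqref{M0} shows that $M_0^b(n)=M_0^a(n)=\int F_n\dd\Pi_b$ for $n\in\Gamma$. Comparing this with \eqref{M0} for $b$, we get
\[
\int_{\{\dot w\ne0,\ \dot w\times\ddot w=0\}}F_n(w,\R\dot w)\,|\dot w|^2\dd t=0,\quad n\in\Gamma .
\]
As $\int_\Gamma F_n\dd n>0$ everywhere, the domain of integration is a null set. Thus $b$ is curved. The measures $\Lambda_a$ and $\Lambda_b$ are then the first marginals of $\Pi_a$ and $\Pi_b$, so they are equal.

Conversely, suppose that $\Lambda_a=\Lambda_b$. The set $K\setminus Z$ is covered by countably many arcs $\gamma_i$, and two such arcs meet with different tangent lines at only countably many points. Outside a countable set, each $y\in K\setminus Z$ therefore has a single tangent line $T(y)$. The measures $\Lambda_a$ and $\Lambda_b$ have no atoms and no mass on $Z$. Hence \eqref{M0} gives $M_0^a(n)=\int F_n(y,T(y))\dd\Lambda_a=M_0^b(n)$.
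\end{proof}

\section{Determination of the orbit}\label{sec:4}

For IP2 we distinguish two situations:

Case (i): one of the two orbits is curved;

Case (ii): each of the two hodographs lies on a straight line.

\noindent For real-analytic orbits there is no other possibility. In case (i) we do not need analyticity. In case (ii), Lemma \ref{power} says nothing, and a different argument is required.

\subsection{Uniqueness for IP2 in case (i)}

Let $J_a\subset\R$ be the open set of times at which $v^{(j)}\ne0$ for some $j\ge1$. We call $a$ \emph{non-branching} if $J_a$ is an interval and the following holds: whenever $t_1,t_2\in J_a$ and the functions $v(t_1+\cdot)$ and $v(t_2\pm\cdot)$ have the same Taylor series at $0$, these functions are equal. For type (P) the first condition means that $J_a=\R$. Every real-analytic orbit is non-branching.

We call $a$ \emph{simple} if $\{t\in\R:\dot v\ne0\}$ is an interval, and if $\dot v(t_1)\times\dot v(t_2)\ne0$ whenever $t_1,t_2$ lie in this interval, are distinct in $\T$, and satisfy $v(t_1)=v(t_2)$. In other words, the hodograph may cross itself but has no self-tangency. A simple orbit is non-branching. For type (P), the orbits whose hodograph is an embedding of $\T$ with nowhere vanishing curvature are simple and curved. By transversality, they form a dense open set in the $C^\infty$ topology.

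\begin{theo}\label{smooth}
Let $a$ be a curved orbit and let $b$ be any orbit. Each of the following conditions implies that $a$ and $b$ are congruent:
\begin{enumerate}
\item $a$ is non-branching, and $M^a_m=M^b_m$ on $\Gamma$ for all $m\ge0$;
\item $a$ is simple, and $M^a_m=M^b_m$ on $\Gamma$ for $m=0,1$;
\item $a$ is simple, $M^a_0=M^b_0$ on $\Gamma$, and either $b$ is simple or the type is {\rm(P)}.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{energy}, $b$ is curved and $\Lambda_a=\Lambda_b$.

\emph{Step 1.} Let $y$ be an ordinary point of nonzero curvature. We show that the branches of $a$ through $y$ and those of $b$ carry the same numbers $\alpha_i$, counted with multiplicity.

Under (1), the two finite lists of positive numbers have the same odd power sums, by Lemma \ref{power}. Letting $m\to\infty$, we see that their largest elements agree. We remove these elements and repeat the argument.

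Under (2) or (3), $a$ has at most one branch through $y$, since all these branches are tangent to each other. By \eqref{sums} with $m=0$, it has exactly one, and the corresponding number is $\alpha=\sum_{j\text{ of }b}\alpha_j$. It remains to show that this sum has a single term. This is clear if $b$ is simple. Under (2) it follows from $\alpha^3=\sum\alpha_j^3$. For type (P) we use the area formula. Almost every point of $v(\T)$, with respect to $\mathcal H^1$, lies on just one branch of $a$, and $\Lambda_a=\Lambda_b$ gives $\alpha=\sum\alpha_j$ almost everywhere on $v(\T)$. Hence
\[
P\ge\int_{v(\T)}\sum_{j\text{ of }b}\frac1{\alpha_j}\dd\mathcal H^1\ge\int_{v(\T)}\frac1\alpha\dd\mathcal H^1=P .
\]
Equality forces the sum to have one term almost everywhere. The number of terms is constant on $K$ near the ordinary point $y$, so it equals one at $y$.

\emph{Step 2.} The set $\{\dot w\ne0\}$ is dense in $J_b$. By \eqref{null}, and because $b$ is curved, the times at which $w(t)$ is an ordinary point of nonzero curvature are dense in $J_b$ too. Consider a short piece of a branch $j$ of $b$ around such a time. By Step 1, it is covered by the finitely many closed sets $\{\alpha_j=\alpha_i\}$, where $i$ runs over the branches of $a$ along the same arc. The interiors of these sets have a dense union. On an interval where $\gamma_i=\gamma_j$ and $\alpha_i=\alpha_j$, formula \eqref{dt} gives $w(t)=v(\pm t+t_0)$. So an identity of this form holds near each point of a dense subset of $J_b$.

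\emph{Step 3.} We now make this identity global. Let $\mathcal X$ be the space of sequences $(y_0,y_1,\dots)$ in $\R^3$ with $y_j\ne0$ for some $j\ge1$, equipped with the product topology. Write $\mathbf jv=(v,\dot v,\ddot v,\dots)$ and $\mathcal C_+=\mathbf jv(J_a)$. Let $\mathcal C_-$ be the corresponding set for $v(-t)$.

Since $a$ is non-branching, $\mathbf jv$ is injective on $J_a$ for type (S), and on $\R$ modulo the minimal period of $v$ for type (P). For type (S), $\mathbf jv(t)$ converges to a sequence outside $\mathcal X$ as $t$ tends to either end of $J_a$. In both cases, therefore, $\mathcal C_+$ is closed in $\mathcal X$ and $\mathbf jv$ is a homeomorphism onto it. The same holds for $\mathcal C_-$. The non-branching condition also shows that $\mathcal C_+$ and $\mathcal C_-$ are equal or disjoint.

By Step 2 and continuity, $\mathbf jw(J_b)\subset\mathcal C_+\cup\mathcal C_-$. Let $J$ be a component of $J_b$. After replacing $a(t)$ by $-a(-t)$ if necessary, we have $\mathbf jw(J)\subset\mathcal C_+$. Hence $\mathbf jw=\mathbf jv\circ h$ on $J$ for a continuous function $h:J\to J_a$. Given $t\in J$, choose $k\geq0$ with $v^{(k+1)}(h(t))\ne0$. The relation $w^{(k)}=v^{(k)}\circ h$ shows that $h$ is smooth near $t$, and that
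\[
h'\,v^{(k+1)}\circ h=w^{(k+1)}=v^{(k+1)}\circ h .
\]
So $h'=1$, and $w(t)=v(t+t_0)$ on $J$. At a finite endpoint of $J$ all derivatives of $w$ vanish, and hence so do those of $v(\cdot+t_0)$. Thus $J+t_0=J_a$.

For type (P) this means that $J=\R$, and we are done. For type (S), the equality $\Lambda_a=\Lambda_b$ gives $\int_\R|\dot w|^2=\int_\R|\dot v|^2=\int_J|\dot w|^2$. So $\dot w=0$ outside $J$, and $w=v(\cdot+t_0)$ on $\R$.
\end{proof}

\begin{rema}
For type (S), the moment $M_1$ cannot be dropped from (2). Suppose that $v$ vanishes outside $(0,1)$, and put $w(t)=v(t/2)+v(t/2-1)$. Then $w$ runs twice through the hodograph of $a$ at half the rate. This gives $\Lambda_b=\Lambda_a$, and so $M_0^b=M_0^a$.
\end{rema}

\subsection{Uniqueness for IP2 in case (ii)}

We first prove two lemmas on scalar functions. Let $x:\R\to\R$ be real-analytic with nonconstant derivative $u=\dot x$. Assume that $u$ either satisfies the bounds in (S) or has \emph{minimal} period $P$, and define $\T$ accordingly. For $|p|<p_0$, with $p_0$ small, define $X$ and $R$ by
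\[
X(t-px(t),p)=x(t),\qquad R(\theta,p)=\int X_{ss}(s+\theta,p)\,X_{ss}(s,p)\dd s .
\]
In the periodic case, put $D=x(P)-x(0)$. Then $X(s+P-pD,p)=X(s,p)+D$, and integrals in $s$ are taken over $[0,P-pD]$.

\begin{lemm}\label{incr}
The function $R$ on $\R\times(-p_0,p_0)$ determines, for every $\theta\in\R$ and every $f\in C^1(\R)$, the number
\begin{equation}\label{Phi}
\int_\T\Big[f\big(x(t+\theta/2)-x(t-\theta/2)\big)-f\big(\theta u(t)\big)\Big]\dd t .
\end{equation}
\end{lemm}

\begin{proof}
The function $X$ solves the Burgers equation $X_p=XX_s$. We use a hierarchy for the moments of its increments, like the K\'arm\'an--Howarth relation of turbulence theory \cite{Frisch}. Put $X^\pm=X(s\pm\theta/2,p)$, $d=X^+-X^-$, $\bar X=(X^++X^-)/2$, and
\[
y_j=d^j-(\theta X_s)^j,\qquad Y_j(\theta,p)=\int y_j\dd s .
\]
From $d_p=(\bar Xd)_s$ and $d_\theta=\bar X_s$ we obtain
\begin{equation}\label{local}
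\partial_py_j=\partial_s\big[\bar Xd^j-X(\theta X_s)^j\big]+\frac{j-1}{j+1}\,\partial_\theta y_{j+1}.
\end{equation}
In the decaying case, $X=O(|s|)$, while $\bar X-X$, $y_j$ and $\partial_\theta y_j$ are $O(|s|^{-1-\epsilon})$, locally uniformly in $(\theta,p)$. The bracket is thus $O(|s|^{-\epsilon})$, and it drops out when \eqref{local} is integrated over $s\in\R$ and over an interval of $p$. In the periodic case, the bracket increases by $D\,y_j|_{s=0}$ over one period. This cancels the term that comes from differentiating the limit of integration $P-pD$. In both cases,
\begin{equation}\label{hier}
\partial_pY_j=\frac{j-1}{j+1}\,\partial_\theta Y_{j+1},\qquad Y_{j+1}(0,p)=0 .
\end{equation}

If $H$ is periodic, or if $H'\in L^1(\R)$, then the integral of $H(s+\theta/2)+H(s-\theta/2)-2H(s)$ vanishes. With $H=X_s$ this gives $\partial_\theta Y_1=0$, so $Y_1=0$. With $H=X_s^2$ and one integration by parts, it gives
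\[
\partial_\theta^2Y_2=\int\big(2\bar X_s^2-\tfrac12d_s^2-2X_s^2\big)\dd s=-\int d_s^2\dd s=-\int_0^\theta\!\!\int_0^\theta R(\theta_1-\theta_2,p)\dd\theta_1\dd\theta_2 .
\]
Since $Y_2=\partial_\theta Y_2=0$ at $\theta=0$, the function $R$ determines $Y_2$. By \eqref{hier} it determines every $Y_j$. Setting $p=0$, we obtain \eqref{Phi} for all polynomials $f$. The integral \eqref{Phi} is bounded by a constant times the maximum of $|f'|$ on a fixed compact interval. The general case therefore follows from the Weierstrass theorem.
\end{proof}

In the next proof, the monotone case is a variant of the moment argument in \cite[Lemma 4.1]{HKLZ}. The other case compares the curvatures at two points with parallel tangents, as is done for the covariogram of a convex body in \cite{BSV}.

\begin{lemm}\label{line}
Let $x_1$ and $x_2$ be as above, with $u_1$ and $u_2$ both of the decaying kind or both of minimal period $P$. If $R_1=R_2$ on $\R\times(-p_0,p_0)$, then $u_2(t)=u_1(\pm t+t_0)$ for some sign and some $t_0$.
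\end{lemm}

\begin{proof}
By analyticity, it is enough to prove the identity on some interval.

Suppose first that $u_1$ and $u_2$ are both monotone. Expanding $R_j(0,p)=\int\dot u_j^2(1-pu_j)^{-5}\dd t$ in powers of $p$, we get $\int u_1^k\dot u_1^2\dd t=\int u_2^k\dot u_2^2\dd t$ for all $k\geq0$. So the images of the measures $\dot u_j^2\dd t$ under $u_j$ agree. Their densities are $|\dot u_j\circ u_j^{-1}|$. Hence $(u_2^{-1})'=\pm(u_1^{-1})'$ on an interval, which proves the assertion.

From now on we may assume that $u_1$ is not monotone. Let $Z_0$ consist of the critical values of $u_1$ and $u_2$ and, in the decaying case, their limits at $\pm\infty$. This set is compact and countable. A \emph{chord} of $x_j$ is a pair $(t,t')$ with $t\ne t'$ and $u_j(t)=u_j(t')$. In the periodic case we identify $(t,t')$ with $(t+P,t'+P)$. The \emph{slope} of the chord is $\beta=u_j(t)$, and its \emph{vector} is $(t'-t,\,x_j(t')-x_j(t))$. If $\beta\notin Z_0$, we put
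\[
\varrho=1/\dot u_j(t')-1/\dot u_j(t).
\]

\emph{Step 1.} Let $\theta\ne0$ and $y/\theta\notin Z_0$. Define
\begin{equation}\label{A}
A_j(\theta,y)=\sum|\dot u_j(t')-\dot u_j(t)|^{-1/2}\in[0,\infty],
\end{equation}
where the sum is over the chords of $x_j$ with vector $(\theta,y)$. We claim that $A_1(\theta,y)=A_2(\theta,y)$.

Let $g_j(t)=x_j(t+\theta)-x_j(t)$. For small $\delta$, the set $\{t\in\T:|g_j-y|<\delta\}$ lies in a fixed compact set. If $g_j\not\equiv y$, the equation $g_j=y$ has finitely many roots. A simple root contributes $O(\delta)$ to the measure of this set. A double root contributes $(8\delta/|\ddot g_j|)^{1/2}(1+o(1))$. A root of order $k>2$ contributes at least a constant times $\delta^{1/k}$. Thus
\[
A_j(\theta,y)=\lim_{\delta\to0}\,(8\delta)^{-1/2}\,\big|\{t\in\T:|g_j(t)-y|<\delta\}\big| .
\]
This remains true if $g_j\equiv y$, since both sides are then infinite. For $f$ supported near $y$, the two terms in \eqref{Phi} converge separately. The second is the integral of $f$ against a bounded density, because $y/\theta\notin Z_0$. By Lemma \ref{incr}, the measures of the above sets for $j=1$ and $j=2$ therefore differ by $O(\delta)$. This proves the claim.

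\emph{Step 2.} Only countably many chords have their slope in $Z_0$. The others form countably many analytic families parametrized by $\beta$. Along each family, the derivative of the vector is $\varrho(\beta)(1,\beta)$. Either $\varrho\equiv0$, and the vector is constant, or the zeros of $\varrho$ are isolated. Between the zeros, the vector traces an analytic graph $y=y(\theta)$ with $y'=\beta$ and $y''=1/\varrho$. Such a graph meets each line at most twice. Two such graphs either meet in a discrete set or agree over their common interval.

It follows that there is a countable set $\mathcal N\subset\R^2$ with the following property. If $(\theta,y)\notin\mathcal N$ is the vector of a chord, then $y/\theta\notin Z_0$, and all chords of $x_1$ and $x_2$ with this vector have the same slope $\beta\notin Z_0$ and the same $\varrho\ne0$.

\emph{Step 3.} Choose an open interval $\mathcal B$, disjoint from $Z_0$, whose values $u_1$ takes at least twice in $\T$. Over $\mathcal B$ each $u_j$ has finitely many analytic inverse branches with values in $\T$. Two distinct branches of $u_j$ cannot have the same derivative, because their difference would then be a period of $u_j$. After shrinking $\mathcal B$, we may assume that these derivatives are pairwise distinct at every point.

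If $u_j$ has at least two branches, let $t_j^+$ and $t_j^-$ be lifts to $\R$ of those with the largest and the smallest derivative. Denote these derivatives by $r_j^\pm=1/\dot u_j(t_j^\pm)$. The sign of $\dot u_j$ alternates along the preimages of a regular value, so $r_j^+>0>r_j^-$. Among the chords of $x_j$ with slope $\beta$, the chord $(t_j^-,t_j^+)$ has the largest possible $\varrho$, namely $\varrho_j=r_j^+-r_j^-$. Its vector is an injective function of $\beta$, so it avoids $\mathcal N$ for all but countably many $\beta$. We consider only such $\beta$.

At the vector $(\theta,y)$ of $(t_1^-,t_1^+)$ we have $A_2=A_1>0$. By Step 2, $x_2$ has a chord with slope $\beta$ and $\varrho=\varrho_1$. Hence $u_2$ has at least two branches, and $\varrho_2\ge\varrho_1$. Exchanging the roles of $x_1$ and $x_2$, we get $\varrho_1=\varrho_2$. Consequently, every chord of $x_j$ with vector $(\theta,y)$ runs from the branch $t_j^-$ to the branch $t_j^+$. A chord is determined by its starting point in $\T$ and its vector, so each of the sums \eqref{A} has exactly one term. This term is $(r_j^+|r_j^-|/\varrho_j)^{1/2}$. We conclude that
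\[
r_1^++|r_1^-|=r_2^++|r_2^-|,\qquad r_1^+|r_1^-|=r_2^+|r_2^-| .
\]
Thus $r_2^+=r_1^+$ or $r_2^+=-r_1^-$. One of these equations holds for uncountably many $\beta$, and hence on all of $\mathcal B$. Then $t_2^+-t_1^+$ or $t_2^++t_1^-$ is constant, which gives the desired identity on an interval.
\end{proof}

We can now settle IP2 in the analytic class.

\begin{theo}\label{analytic}
Let $a$ and $b$ be real-analytic orbits. If $I_a(\cdot,n)=I_b(\cdot,n)$ for all $n\in\Gamma$, then $a$ and $b$ are congruent.
\end{theo}

\begin{proof}
An analytic orbit whose hodograph does not lie on a line is curved and non-branching. If $a$ or $b$ is of this kind, Theorem \ref{smooth} applies. So we may assume that we are in case (ii).

By analyticity in $n$, $M_0^a=M_0^b$ on $\mathbb S^2$. By \eqref{M0}, the zeros of $M_0^a$ are the two points where the line containing the hodograph of $a$ meets $\mathbb S^2$. The same holds for $b$. Both hodographs therefore lie on one line $v_0+\R e$, with $|v_0|<1$. After translations, both world lines lie in the plane $\{(t,tv_0+xe):t,x\in\R\}$.

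Choose $n_0\in\Gamma$ off this line and not a critical point of the function $n\cdot e/(1-n\cdot v_0)$ on $\mathbb S^2$. In the plane we use the linear coordinates $x$ and $\tau=t-n_0\cdot(tv_0+xe)$. The two world lines are analytic graphs $x=x_1(\tau)$ and $x=x_2(\tau)$. Their slopes $u_1$ and $u_2$ are nonconstant, and they satisfy the bounds in (S) or are periodic, according to the type. The retarded time in the direction $n$ is $s=\mu(\tau-px)$, where
\[
\mu=\frac{1-n\cdot v_0}{1-n_0\cdot v_0},\qquad p=\frac{n\cdot e}{\mu}-n_0\cdot e .
\]
As $n$ varies near $n_0$, the number $p$ covers a neighborhood of $0$. On the plane, the spatial position is a linear function of $(s,x)$. So \eqref{far2} gives
\begin{equation}\label{EX}
E_a^\infty(s,n)=C(n)\,(X_1)_{ss}(s/\mu,p),\qquad E_b^\infty(s,n)=C(n)\,(X_2)_{ss}(s/\mu,p),
\end{equation}
with the same vector $C(n)$ in both formulas. It is nonzero near $n_0$, since $M_0^a(n_0)>0$. By Parseval's formula,
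\begin{equation}\label{auto}
\int E_a^\infty(s+\theta,n)\cdot E_a^\infty(s,n)\dd s=\int e^{{\rm i}\omega\theta}I_a({\rm d}\omega,n).
\end{equation}
For type (S) we conclude that $R_1=R_2$ for small $p$.

For type (P), let $P/k_a$ and $P/k_b$ be the minimal periods of $v$ and $w$. A period of $X_{ss}$ is also a period of the bounded function $X_s$, so it comes from a translation that preserves the world line. By \eqref{EX}, the minimal period of $E_a^\infty(\cdot,n)$ is therefore $(P-n\cdot(a(P)-a(0)))/k_a$. It is also the least $\theta>0$ at which \eqref{auto} returns to its value at $\theta=0$. So it is the same for $a$ and $b$. An affine function of $n$ is determined by its values on an open subset of $\mathbb S^2$, and hence $k_a=k_b$. Taking $n=n_0$, we see that $u_1$ and $u_2$ have the same minimal period. Dividing \eqref{auto} by $k_a$, we again get $R_1=R_2$.

By Lemma \ref{line}, the two world lines differ by a translation or a point reflection of the plane. Thus $a$ and $b$ are congruent.
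\end{proof}

\begin{rema}
If the accelerations decay exponentially, then $|\hat E_a(\omega,n)|^2$ is real-analytic in $\omega$. In this case Theorems \ref{smooth} and \ref{analytic} need the spectrum only in one frequency band, which may be arbitrarily narrow.
\end{rema}

\section{Non-uniqueness for smooth orbits}\label{sec:5}

Finally, we show that analyticity cannot be dropped from Theorem \ref{analytic}, and that the non-branching condition cannot be dropped from Theorem \ref{smooth}. The examples repeat one excursion at several times and then reflect the set of these times, but not the excursion. This is the usual way to produce homometric sets \cite{RS}.

\begin{theo}\label{counter}
For each of the types {\rm(S)} and {\rm(P)} there are two curved orbits that are not congruent and have the same spectrum in every direction. For type {\rm(P)} they can be taken arbitrarily close to a uniform circular motion in the $C^\infty$ topology.
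\end{theo}

\begin{proof}
Let $a_0(t)=(4\pi)^{-1}(\cos2\pi t,\sin2\pi t,0)$, $e_3=(0,0,1)$ and $A=\{0,1,3\}$. For small $\delta>0$, let $\psi(t)=\delta\exp(-1/(t-t^2))$ on $(0,1)$ and $\psi=0$ elsewhere.

For type (P), we may take $P=7$ after scaling space and time. Put
\[
a_\pm(t)=a_0(t)+\sum_{k\in\pm A+7\Z}\psi(t-k)\,e_3 .
\]
The third component of $\ddot a_\pm\times\dddot a_\pm$ never vanishes, so both orbits are curved. Let $H_0(\omega,n)$ and $H_1(\omega,n)$ be the contributions of the times $0\le t\le1$ to $\hat E$ for the motions $a_0$ and $a_0+\psi e_3$. At $\omega=2\pi l/7$ we have
\[
\hat E_{a_\pm}=H_0\sum_{k=0}^6e^{{\rm i}\omega k}+(H_1-H_0)\sum_{k\in A}e^{\pm{\rm i}\omega k}.
\]
If $7$ divides $l$, the two vectors are equal. Otherwise the first sum is zero, and the two values of the second sum are complex conjugates. So the spectra agree. Suppose that $\dot a_-(t)=\dot a_+(\pm t+t_0)$. The first two components force the sign to be $+$ and $t_0$ to be an integer. Then $-A+7\Z$ is a translate of $A+7\Z$. This is false, because the gaps $1,2,4$ occur in opposite cyclic orders in these two sets.

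For type (S), put
\[
a_\pm(t)=\sum_{k\in\pm A}(\psi a_0)(t-k).
\]
These orbits are curved, since $\psi a_0$ is analytic on $(0,1)$ and its hodograph does not lie on a line. We have $\hat E_{a_\pm}=\hat E_{\psi a_0}\sum_{k\in A}e^{\pm{\rm i}\omega k}$, so the spectra agree. The world lines are not translates of each other, because $-A$ is not a translate of $A$. They are not related by a point reflection either. Indeed, $\int_\R(a_\pm\times\dot a_\pm)\cdot e_3\dd t$ is positive for both signs, whereas this integral is unchanged by translations and changes sign when $a(t)$ is replaced by $-a(-t)$.
\end{proof}

\end{document}
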